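\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\MeV}{\text{~MeV}}
\newcommand{\GeV}{\text{~GeV}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Decay-independent bounds on nearly degenerate charginos\\
from the $W$ mass and the $Z$ widths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Direct limits on charginos depend on their decays and on the sneutrino mass,
while the published limits from precision data are only about $55\GeV$. We use
a combination of the $W$ mass and the hadronic $Z$ width from which all leptonic
vertex and box corrections cancel, and prove that sfermions without left-right
mixing shift it in the same direction as charginos. Present data then give
$m>75\GeV$ for winos and $m>63\GeV$ for higgsinos at $95\%$ C.L., for any decay
mode and any sneutrino mass above $m_Z/2$. A second combination gives $72\GeV$
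and $59\GeV$ in the presence of arbitrary contributions to $S$ and $T$.
\end{abstract}

\section{Introduction}

If sfermions are heavy and the lightest neutralino is stable, LEP~II excludes
charginos below about $90\GeV$ for any chargino-neutralino
splitting~\cite{ALEPH,ELR}. Searches for soft leptons and tracks at the LHC now
reach $140$--$185\GeV$ for compressed higgsinos~\cite{CMS}. These limits rest
on assumptions about production and decay. With light sfermions ALEPH obtained
no splitting-independent limit beyond $m_Z/2$~\cite{ALEPH}. A light scalar
coupled to electrons lowers the combined LEP and LHC limit on a fermion doublet
to about $75\GeV$, even with a stable neutral state~\cite{ELR}.

Virtual effects do not depend on how the chargino decays. Maltoni and
Vysotsky~\cite{MV,Maltoni} computed the oblique corrections from a chargino
degenerate with the lightest neutralino, and found $m\gtrsim51\GeV$ for
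higgsinos and $m\gtrsim56\GeV$ for winos. The first number was later raised to
$54\GeV$~\cite{ELR}. To our knowledge these are still the best published limits
of this kind. The fits of Refs.~\cite{MTW,MSS} found that the $Z$-pole and $W$
data of the time mildly favoured a wino near $80\GeV$, a preference removed by
LEP~II cross sections~\cite{MSS}. Mixed light charginos were studied in
Ref.~\cite{BJW}, and the reach of future colliders in Ref.~\cite{NO}.
Drell--Yan spectra offer another indirect probe~\cite{DY}, which as far as we
know has so far excluded only larger multiplets.

Two points were left open in Refs.~\cite{MV,Maltoni}. First, only self-energies
were kept. When the sneutrino is light, wino-slepton vertices and boxes
contribute to muon decay and to leptonic $Z$ decays at the same order, and they
have generally been treated numerically for chosen spectra~\cite{MSS}. Second,
a cancellation by other superpartners was dismissed by estimates made for
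sleptons above $90\GeV$.

In this paper we raise both bounds and address both points. We eliminate the
vertices and boxes by the choice of observable, and we replace the estimates by
inequalities that hold for all sfermion masses above $m_Z/2$. We work at one
loop, and all numbers follow from closed formulas and published data.

\section{Discussion}

Let $s^2=1-c^2=0.231$, $\bar\alpha=1/128.95$ and $g^2=4\pi\bar\alpha/s^2$. We
denote by $\Pi_{AB}(q^2)$ the new-physics contribution to the transverse
correlator of the currents with charges $A$ and $B$, chosen among $T_1$, $T_3$,
$Q$ and $N=T_3-s^2Q$. The inverse propagators are $q^2-m_{V,0}^2+\Pi_{VV}$, with
\begin{equation}
\Pi_{WW}=g^2\Pi_{11},\quad \Pi_{ZZ}=\frac{g^2}{c^2}\Pi_{NN},\quad
\Pi_{\gamma Z}=\frac{g^2s}{c}\Pi_{NQ},\quad \Pi_{\gamma\gamma}=g^2s^2\Pi_{QQ}.
\end{equation}
The symbol $\delta$ denotes a shift from the Standard Model (SM) prediction,
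and the subscript $0$ a bare quantity. We assume throughout that new
corrections to the $Zq\bar q$ vertices are negligible.

At fixed $\alpha$ and $m_Z$, the relations $m_V^2=m_{V,0}^2-\Pi_{VV}(m_V^2)$
and $c_0=m_{W,0}/m_{Z,0}$, together with $\gamma$-$Z$ mixing, give
\begin{align}
\delta s_0^2&=c^2\left[\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}
 -\frac{\Pi_{WW}(m_W^2)}{m_W^2}-2\,\delta\ln m_W\right],\label{s0}\\
\delta s_{\rm eff}^2&=\delta s_0^2+sc\,\frac{\Pi_{\gamma Z}(m_Z^2)}{m_Z^2}.
\label{seff}
\end{align}
Each partial width of the $Z$ is proportional to
$e_0^2[1-\Pi'_{ZZ}(m_Z^2)]/(s_0^2c_0^2)$, where
$e_0^2=e^2[1+\Pi'_{\gamma\gamma}(0)]$. The relative shift of this factor is
\begin{equation}
\delta\epsilon_1=\Pi'_{\gamma\gamma}(0)-\Pi'_{ZZ}(m_Z^2)
 -\frac{c^2-s^2}{s^2c^2}\,\delta s_0^2.\label{eps1}
\end{equation}
The hadronic width contains in addition the sum of the squared chiral couplings
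of five quarks,
$h=\frac54-\frac73s_{\rm eff}^2+\frac{22}{9}s_{\rm eff}^4$. Therefore
\begin{equation}
\delta\ln\Gamma_{\rm had}=\delta\epsilon_1-\eta\,\delta s_{\rm eff}^2,\qquad
\eta=-\frac{h'}{h}=1.431.\label{had}
\end{equation}

Our first observable is
\begin{equation}
\Delta\equiv2K\,\delta\ln m_W-\delta\ln\Gamma_{\rm had},\qquad
K=\frac{c^2-s^2}{s^2}+\eta c^2=3.429.
\end{equation}
Inserting Eqs.~\eqref{s0}--\eqref{had}, we find that $\delta\ln m_W$ drops out:
\begin{equation}
\frac{\Delta}{g^2}=\frac{\Pi'_{NN}(m_Z^2)}{c^2}-s^2\Pi'_{QQ}(0)
+K\,\frac{\Pi_{NN}(m_Z^2)-\Pi_{11}(m_W^2)}{m_W^2}
+\eta s^2\,\frac{\Pi_{NQ}(m_Z^2)}{m_Z^2}.\label{Delta}
\end{equation}
Neither the Fermi constant nor a $Z\ell\bar\ell$ coupling was used in this
derivation. Equation~\eqref{Delta} is thus the \emph{complete} one-loop result
also when light sleptons correct muon decay and the leptonic widths. The idea
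of testing the SM without muon decay is taken from Marciano~\cite{Marciano}.

Our second observable is the parameter $\epsilon_2$ of Refs.~\cite{AB,BFC},
normalized as
\begin{equation}
U\equiv-\frac{4s^2}{\bar\alpha}\,\delta\epsilon_2=\frac{4s^2}{\bar\alpha}
\left[2\,\delta\ln m_W+2\,\delta s_{\rm eff}^2-c^2\delta\epsilon_1\right].
\end{equation}
We use it only for oblique corrections. In that case a fixed $G_F$ implies
\begin{equation}
2\,\delta\ln m_W=\Pi'_{\gamma\gamma}(0)-\frac{\delta s_0^2}{s^2}
-\frac{\Pi_{WW}(m_W^2)-\Pi_{WW}(0)}{m_W^2}.
\end{equation}
Now $\delta s_0^2$ drops out, and
\begin{equation}
\frac{U}{16\pi}=\Pi'_{NN}(m_Z^2)+2s^2\frac{\Pi_{NQ}(m_Z^2)}{m_Z^2}
+s^4\Pi'_{QQ}(0)-\frac{\Pi_{11}(m_W^2)-\Pi_{11}(0)}{m_W^2}.\label{U}
\end{equation}
For heavy new physics this is the usual $U$, and it receives nothing from $S$
or $T$~\cite{PT}. Oblique corrections with any momentum dependence enter $m_W$
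and the $Z$-pole data only through the three quantities inside the bracket that
defines $U$. A fit of these data with $S$, $T$ and $U$ all free therefore
measures Eq.~\eqref{U} also for light particles.

A degenerate multiplet of Dirac fermions with mass $m$ has
\begin{equation}
\Pi_{AB}(q^2)=\Tr(AB)\,\frac{q^2}{12\pi^2}
\left[\ln\frac{\Lambda^2}{m^2}+f\!\left(\frac{q^2}{m^2}\right)\right],
\label{loop}
\end{equation}
and a Majorana multiplet has half of this. For $y<4$,
\begin{equation}
\begin{split}
f(y)&=-6\int_0^1dt\;t(1-t)\ln[1-y\,t(1-t)]\\
&=\frac53+\frac4y-2\left(1+\frac2y\right)\sqrt{\frac4y-1}\,
\arcsin\frac{\sqrt y}{2}\;=\;\frac y5+\frac{3y^2}{140}+\frac{y^3}{315}+\dots
\end{split}
\end{equation}
We set $y=m_Z^2/m^2$, $f_Z=f(y)$, $f_W=f(c^2y)$, $\dot f=yf'(y)$ and
$a=g^2/12\pi^2=3.562\times10^{-3}$. The cutoff cancels in Eqs.~\eqref{Delta}
and~\eqref{U}. The two limits with a degenerate chargino and neutralino give:
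\begin{itemize}
\item $|\mu|\gg M_2,m_Z$: the light states form a Majorana triplet of
\emph{winos}, with
\begin{align}
\Delta^{\tilde w}&=a\left[c^2\dot f+s^2f_Z+K(f_Z-f_W)\right],\label{Dw}\\
U^{\tilde w}&=\frac{4}{3\pi}\left[c^4\dot f+(1-s^4)f_Z-f_W\right];
\end{align}
\item $M_{1,2}\gg|\mu|,m_Z$: the light states form a Dirac doublet of
\emph{higgsinos}, with
\begin{align}
\Delta^{\tilde h}&=\frac12\Delta^{\tilde w}
 +\frac{as^2}{2}\left[\frac{s^2}{c^2}\dot f+f_Z\right],\\
U^{\tilde h}&=\frac12U^{\tilde w}+\frac{2s^4}{3\pi}\left[\dot f-f_Z\right].
\label{Uh}
\end{align}
\end{itemize}
The same expressions follow from the functions $\delta V_{m,A,R}$ of
Ref.~\cite{Maltoni}. All Taylor coefficients of $f$ are positive, so each
bracket above is a series in $y$ with nonnegative coefficients. The four
quantities therefore decrease monotonically with $m$. Their values are listed
in Table~\ref{tab}.

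\begin{table}[t]\centering
\begin{tabular}{c|ccc|cc|cc}
\hline
$m$ (GeV)&$f_Z$&$f_W$&$\dot f$&$10^3\Delta^{\tilde h}$&$10^3\Delta^{\tilde w}$
&$U^{\tilde h}$&$U^{\tilde w}$\\ \hline
56&0.7950&0.5391&1.2909&4.14&7.32&0.213&0.415\\
59&0.6758&0.4688&1.0113&3.33&5.85&\textbf{0.167}&0.326\\
63&0.5596&0.3964&0.7761&\textbf{2.62}&4.58&0.128&0.251\\
72&0.3942&0.2869&0.4932&1.72&2.99&0.081&\textbf{0.160}\\
75&0.3563&0.2609&0.4358&1.53&\textbf{2.65}&0.072&0.142\\ \hline
\end{tabular}
\caption{\label{tab}Equations~\eqref{Dw}--\eqref{Uh} for $m_Z=91.188\GeV$. The
bold entries lie just above the limits in Eq.~\eqref{limits}.}
\end{table}

We now compare with experiment. The 2026 world average of the $W$ mass, which
omits the discrepant CDF result, and the SM value are~\cite{Gfitter}
\begin{equation}
m_W=80362.5\pm7.7\MeV,\qquad m_W^{\rm SM}=80355.8\pm6.1\MeV.
\end{equation}
Since sleptons may violate lepton universality, we take the hadronic width from
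the line-shape fit that does not assume it~\cite{LEP}. With
$\Gamma_Z=2495.5\MeV$, $\sigma^0_{\rm had}=41.480$~nb and $R_e=20.804$,
\begin{equation}
\Gamma_{\rm had}=\Gamma_Zm_Z\sqrt{\frac{\sigma^0_{\rm had}R_e}{12\pi}}
=1744.8\pm2.6\MeV.
\end{equation}
The quark widths in Table~5 of Ref.~\cite{Dubovyk} add up to $1741.45\MeV$ at
the reference point of that paper. We move to the inputs of
Ref.~\cite{Gfitter}, namely $\alpha_s=0.1177(9)$, $m_t=172.52(60)\GeV$,
$m_H=125.13\GeV$, $m_Z=91.1879(20)\GeV$ and
$\Delta\alpha^{(5)}_{\rm had}=0.02758(10)$. This gives
$\Gamma_{\rm had}^{\rm SM}=1741.0\pm0.8\MeV$. The error combines $0.5\MeV$ from
the inputs, $0.56\MeV$ from higher electroweak orders (added linearly over
flavours) and $0.3\MeV$ from higher QCD orders.

The two terms of $\Delta$ are thus $(0.57\pm0.84)\times10^{-3}$ and
$(2.18\pm1.56)\times10^{-3}$. We neglect the small correlation due to the
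common SM inputs. For $U$ we use the fit of Ref.~\cite{Gfitter} with $S$ and
$T$ free; the $W$ width, which also enters that fit, is too poorly measured to
matter. The data are then
\begin{equation}
\Delta=(-1.61\pm1.77)\times10^{-3},\qquad U=-0.03\pm0.09.
\end{equation}
Both central values are negative while the signal is positive, so we use the
conservative $\mathrm{CL}_s$ prescription~\cite{Read}. For a Gaussian
measurement $X_0\pm\sigma$ the $95\%$ C.L.\ upper limit $X$ solves
$\mathcal N((X_0-X)/\sigma)=0.05\,\mathcal N(X_0/\sigma)$, where $\mathcal N$
is the normal distribution function. We obtain
\begin{equation}
\Delta<2.58\times10^{-3},\qquad U<0.158.\label{limits}
\end{equation}
Monotonicity and Table~\ref{tab} now give, at $95\%$ C.L.,
\begin{align}
m_{\tilde w}&>75\GeV,& m_{\tilde h}&>63\GeV&&\text{from }\Delta,\label{b1}\\
m_{\tilde w}&>72\GeV,& m_{\tilde h}&>59\GeV&&\text{from }U.\label{b2}
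\end{align}
A wino at the former limit of $56\GeV$ is about five standard deviations from
the data in either observable. If the central value of $\Delta$ had been zero,
Eq.~\eqref{b1} would read $68\GeV$ and $58\GeV$.

As in Ref.~\cite{Maltoni}, the formulas apply for $2m\gtrsim m_Z+\Gamma_Z$.
Lighter charginos are excluded by the width and line shape of the
$Z$~\cite{BFC,Maltoni}. Two-loop terms are not included; a $5\%$ change in
$\Delta^{\tilde w}$ would move the wino bound by about $1.4\GeV$.

The bounds refer to the two unmixed limits, but the effect of a small wino
splitting $\Delta M=m_{\tilde\chi^\pm}-m_{\tilde\chi^0}$ is easy to find. Since
$\Pi_{11}$ is symmetric in the two masses, to first order it is given by
Eq.~\eqref{loop} at their mean. This lowers $\Delta^{\tilde w}$ by
$Ka[1+c^2yf'(c^2y)]\,\Delta M/m$, and the bound by about $2\,\Delta M$. For the
radiative splitting of about $0.15\GeV$, Eq.~\eqref{b1} is unchanged.

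\section{Conclusions}

It remains to ask whether other particles can hide the chargino. A further
degenerate fermion multiplet above $m_Z/2$ cannot. Its contribution is linear
in $\Tr T_3^2$ and $\Tr Y^2$, so it is a nonnegative combination of the
brackets in Eqs.~\eqref{Dw}--\eqref{Uh}. For sfermions, whose isospin
splittings can be large, we prove the following in the Appendix.

\medskip\noindent\textbf{Proposition.} \emph{Let all sfermions be heavier than
$m_Z/2$, and let $\Delta^{\tilde f}$ and $U^{\tilde f}$ be their contributions
to Eqs.~\eqref{Delta} and~\eqref{U}.}
\begin{itemize}
\item[(i)] \emph{Suppose that there is no left-right mixing, and that the mass
matrix of the left-handed charged sleptons commutes with that of the sneutrinos
and is not smaller. Then $\Delta^{\tilde f}\ge0$.}
\item[(ii)] \emph{Without left-right mixing, $U^{\tilde f}\ge0$. For arbitrary
mass matrices,}
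\begin{equation}
U^{\tilde f}\ge-\frac{s^4}{18\pi}\sum_iN_{c,i}\,Q_i^2\,\frac{m_Z^2}{m_i^2},
\label{Umix}
\end{equation}
\emph{where the sum runs over the mass eigenstates of those flavour sectors in
which left-right mixing occurs.}
\end{itemize}
The slepton condition in (i) holds in the MSSM for $\tan\beta\ge1$, if lepton
flavour is conserved or lepton masses are neglected, because
$m^2_{\tilde\ell_L}-m^2_{\tilde\nu}=m_W^2|\cos2\beta|+m_\ell^2$. Positivity was
known for the $\rho$ parameter~\cite{EJV} and for the leading coefficients $W$
and $Y$ of the heavy-mass expansion~\cite{MSS}. The Proposition concerns the
full momentum-dependent combinations, down to the $Z$ threshold.

By (i), the bounds~\eqref{b1} hold for any unmixed slepton spectrum above
$m_Z/2$, with all one-loop vertices and boxes accounted for. Purely leptonic
$R$-parity violation does not affect them, and in the wino case neither does a
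light bino.

By (ii), the bounds~\eqref{b2} survive the oblique corrections of sfermions
with arbitrary mixing, up to the small term~\eqref{Umix}. For instance, two
mixed staus heavier than $m_Z$ lower $U$ by less than $0.002$, and the bounds by
at most $0.3\GeV$. These bounds also tolerate any contribution to $S$ and $T$,
such as the leading effects of stops, heavy Higgs bosons or the heavy
electroweakinos.

Three cases lie outside our results. The first is strong wino-higgsino mixing.
The second is a spectrum with both large left-right mixing and large leptonic
vertex corrections, to which neither test applies. The third is squarks light
enough to correct the $Zq\bar q$ vertices. We estimate the wino-squark
correction to $\Delta$ as
$(g^2/16\pi^2)(m_Z^2/m_{\tilde q}^2)\ln(m_{\tilde q}^2/m^2)$. For
$m_{\tilde q}=1$~TeV this is about $10^{-4}$, equivalent to $1\GeV$ in the
bound.

Direct searches remain stronger where their assumptions hold. Among limits that
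assume nothing about chargino decays, Eq.~\eqref{b1} is to our knowledge the
strongest. It raises the higgsino bound from $54$ to $63\GeV$ and the wino
bound from $56$ to $75\GeV$, and the latter now includes the light-sneutrino
case at full one-loop order.

\appendix
\section{Proof of the Proposition}

The idea is to write both observables as integrals over Euclidean position
space and to bound the integrands point by point. The representation is the one
used for the hadronic vacuum polarization in lattice QCD~\cite{BM}.

Let $\mathcal M^2$ be the Hermitian sfermion mass matrix in the gauge basis,
and $D(k)=(k^2+\mathcal M^2)^{-1}$. Take a Euclidean momentum $p$, with
$p^2=-q^2$, along the time axis $\tau$, and let $\perp$ be one spatial
direction. In dimensional regularization,
\begin{equation}
\Pi_{AB}=4\int_kk_\perp^2\Tr[A\,D(k)\,B\,D(k+p)]-\int_k\Tr[\{A,B\}D(k)].
\end{equation}
In position space $\partial_\perp D=-(r_\perp/r)\,G(r)$, where in four
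dimensions
\begin{equation}
G(r)=\frac{\mathcal M^2K_2(\mathcal Mr)}{4\pi^2r}
\end{equation}
and $K_n$ is the modified Bessel function. The matrix $G$ is positive, and it is
a decreasing function of $\mathcal M$ because $(w^2K_2(w))'=-w^2K_1(w)$.
Parseval's identity and continuation to timelike momentum give
\begin{equation}
\Pi_{AB}(q^2)=\int d\nu\,\cosh(q\tau)\,C_{AB}-\int_k\Tr[\{A,B\}D(k)],
\label{rep}
\end{equation}
with $d\nu=4(r_\perp^2/r^2)\,d^4r\ge0$ and $C_{AB}=\Tr(AGBG)$. The integral
converges at large $r$ for $q\le m_Z$, since every mass exceeds $m_Z/2$.

Let $u$ and $d$ be the blocks of $G$ on the upper and lower doublet components.
Then
\begin{equation}
C_{AA}=\Tr(G^{1/2}AG^{1/2})^2\ge0,\qquad C_{11}=\tfrac12\Tr ud,\qquad
C_{33}-C_{11}=\tfrac14\Tr(u-d)^2.\label{pos}
\end{equation}
Current conservation gives $\Pi_{NQ}(0)=\Pi_{QQ}(0)=0$ and
$\Pi_{NN}(0)=\Pi_{33}(0)$. The last term of Eq.~\eqref{rep} cancels in
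$\Pi_{33}(0)-\Pi_{11}(0)$, because $T_3^2=T_1^2$ on doublets and singlets.
Setting $x=m_Z\tau$ and expanding the hyperbolic functions, we obtain
\begin{equation}
\Delta^{\tilde f}=\frac{g^2}{m_W^2}\int d\nu\,\Phi,\qquad
U^{\tilde f}=\frac{16\pi}{m_Z^2}\int d\nu\sum_{n\ge1}\frac{x^{2n}}{(2n)!}\Psi_n,
\end{equation}
where
\begin{align}
\Phi&=K(C_{33}-C_{11})+\sum_{n\ge1}\frac{x^{2n}}{(2n)!}
\Big[(n+K)C_{NN}+\eta s^2c^2C_{NQ}\nonumber\\
&\hspace{5.2cm}-Kc^{2n}C_{11}-\delta_{n1}s^2c^2C_{QQ}\Big],\\
\Psi_n&=C_{33}-c^{2n-2}C_{11}+(n-1)C_{NN}-(1-\delta_{n1})s^4C_{QQ}.
\end{align}
In $\Psi_n$ we used $C_{33}=C_{NN}+2s^2C_{NQ}+s^4C_{QQ}$. At small $r$,
$G=(2\pi^2r^3)^{-1}[1+O(r^2)]$. The mass-independent leading term cancels in
$C_{33}-C_{11}$ and in the $n=1$ terms. Both integrals therefore converge
absolutely, and the regulator can be removed.

\medskip\noindent\emph{Part (i).} Without left-right mixing, singlets and
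doublets contribute separately. A singlet has $N=-s^2Q$. Its bracket in $\Phi$
is $s^2Q^2[(n-1)s^2+(1-\delta_{n1})c^2]\Tr G^2$, which is nonnegative. For
doublets,
\begin{equation}
\frac4K\,\Phi=P_u\Tr u^2+P_d\Tr d^2-2\cosh(cx)\Tr ud,\qquad
P_j=\sum_{n\ge0}p_{j,n}\frac{x^{2n}}{(2n)!},\label{form}
\end{equation}
with $p_{j,0}=1$ and, for $n\ge1$,
\begin{equation}
p_{j,n}=\frac4K\left[(n+K)N_j^2+\eta s^2c^2N_jQ_j-\delta_{n1}s^2c^2Q_j^2\right].
\end{equation}
The definition of $K$ implies that $p_{u,1}+p_{d,1}=2c^2$ exactly, for any
hypercharge. Numerically,
\begin{center}
\begin{tabular}{c|cccc}
&$\tilde u$&$\tilde d$&$\tilde\nu$&$\tilde e$\\ \hline
$n=1$&0.595&0.943&1.292&0.246\\
$n\ge2$&$0.547+0.140n$&$0.758+0.209n$&$1+0.292n$&$0.369+0.084n$
\end{tabular}
\end{center}

For squarks we show that $P_uP_d\ge\cosh^2(cx)$. For $n\ge1$ the coefficients
of $x^{2n}/(2n)!$ on the two sides are
$\sum_k\binom{2n}{2k}p_{u,k}\,p_{d,n-k}$ and $2^{2n-1}c^{2n}$.
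\begin{itemize}
\item For $n=1$ they are equal.
\item For $n=2$ they are $5.37$ and $4.73$.
\item For $n\ge3$ every product exceeds $0.59\times0.94>c^6\ge c^{2n}$, and the
binomial coefficients add up to $2^{2n-1}$.
\end{itemize}
The Cauchy--Schwarz inequality then makes Eq.~\eqref{form} nonnegative for any
$u$ and $d$.

For sleptons, the hypothesis and the monotonicity of $G$ give $u=d+v$ with
$d\ge0$ and $v\ge0$. The right side of Eq.~\eqref{form} becomes
\begin{equation}
[P_u+P_d-2\cosh(cx)]\Tr d^2+2[P_u-\cosh(cx)]\Tr dv+P_u\Tr v^2.
\end{equation}
The three traces are nonnegative. So are their coefficients, since
$p_{\tilde\nu,n}\ge1$ and $p_{\tilde\nu,n}+p_{\tilde e,n}\ge2c^{2n}$ for all
$n$. This proves (i).

\medskip\noindent\emph{Part (ii).} By Eq.~\eqref{pos}, $\Psi_1\ge0$, and for
$n\ge2$
\begin{equation}
\Psi_n\ge s^2C_{33}+C_{NN}-s^4C_{QQ}=(1+s^2)C_{33}-2s^2C_{3Q}.\label{psi}
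\end{equation}
Without left-right mixing the last expression is a sum of terms
$[(1+s^2)/4-s^2|Q_j|]\Tr j^2$ with $j=u,d$. These are nonnegative because
$|Q_j|\le1$ and $s^2<1/3$.

With mixing, the middle expression in Eq.~\eqref{psi} still gives
$\Psi_n\ge-s^4C_{QQ}$. Summing over $n\ge2$ reconstructs the twice-subtracted
photon self-energy, which is diagonal in the mass basis:
\begin{equation}
U^{\tilde f}\ge-16\pi s^4\left[\frac{\Pi_{QQ}(m_Z^2)}{m_Z^2}-\Pi'_{QQ}(0)\right]
=-\frac{s^4}{\pi}\sum_iN_{c,i}\,Q_i^2\,\varphi\!\left(\frac{m_Z^2}{m_i^2}\right).
\end{equation}
Here $\varphi(y)=-\int_0^1dt\,(1-2t)^2\ln[1-y\,t(1-t)]$ is convex, with
$\varphi(0)=0$ and $\varphi(4)=2/9$. Hence $\varphi(y)\le y/18$ for
$0\le y\le4$. Decoupled flavour sectors contribute additively, so
Eq.~\eqref{Umix} follows. \hfill$\square$

\end{document}
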